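# Determination of a metric from boundary data of Willmore surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the inverse boundary value problem for the Willmore equation in an unknown ambient manifold. The Cauchy data of the Willmore surfaces close to a given one determine the conformal class of the metric near that surface, in every codimension and for unknown topology. For area-constrained Willmore surfaces they determine the metric itself. The result is global under a foliation hypothesis, and it gives boundary rigidity by Willmore energies near the Euclidean metric. The proof uses $\bar\partial$-techniques and first linearizations.

*2020 Mathematics Subject Classification:* 35R30, 53C42, 53C18.

*Keywords:* Inverse boundary value problem; Willmore surface; conformal structure; Cauchy data.

## 1. Introduction

Let $\Sigma$ be a compact connected oriented smooth surface with nonempty boundary. Let $g$ be a smooth Riemannian or pseudo-Riemannian metric on $M=\Sigma\times\mathbb R^m$, $m\ge1$. We are concerned with the inverse boundary value problem for the spacelike critical surfaces of

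$$\mathcal F_g(S)=\int_S\Big(|\mathring A|^2+\mu K_g(TS)+\lambda\Big)\,dS. \tag{1.1}$$

Here $\lambda,\mu\in\mathbb R$ are fixed, $K_g(TS)$ is the sectional curvature of the tangent plane, and $\mathring A$ is the trace-free part of the second fundamental form $A$. We write $H=\operatorname{tr}A$. Criticality refers to variations supported in the interior. Every immersed spacelike copy of $\Sigma$ in an oriented manifold has a tubular neighbourhood of this product form.

For $\lambda=\mu=0$, (1.1) is the conformally invariant Willmore energy. For $\mu=-2$, its critical points are those of $\int(\frac12|H|^2+\lambda)\,dS$. These are the area-constrained Willmore surfaces, which arise in general relativity through the Hawking energy [LMS, Pe]. For the direct boundary value problem, which comes from the theory of elastic plates, see [Sch, DPR].

Let $\mathcal S_g$ be the set of $u\in C^\infty(\Sigma;\mathbb R^m)$ whose graph is spacelike and critical, with the $C^\infty$ topology. The Euler–Lagrange equation has order four, so the Cauchy data of $u$ are

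$$\mathcal Cu=(u,\partial_tu,\partial_t^2u,\partial_t^3u)|_{\partial\Sigma},$$

where $t$ is the transversal coordinate on a collar $\Gamma\cong\partial\Sigma\times[0,1)$. We ask whether these data determine $g$.

The corresponding question for minimal surfaces is the generalized boundary rigidity problem. Alexakis, Balehowsky and Nachman [ABN] recovered a metric on a three-dimensional ball from minimal areas under curvature and foliation assumptions. Cârstea, Liimatainen and Tzou [CLT] recovered the two fundamental forms of a single minimal surface of unknown topology. Cârstea, Lassas, Liimatainen and Tzou [CLLT] recovered three-manifolds foliated by minimal surfaces. See also [ALLS] for conformal variations, [Ch] for higher codimension and [GSUZ] for the linearized problem. All of these works concern second order equations. We know of no earlier uniqueness result for the inverse problem for the Willmore equation, even near the Euclidean metric.

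Our argument has two parts. We first reduce the linearized equation to a Dirac system, to which Bukhgeim's method [Bu] applies in the form developed in [GT, AGTU]. This identifies corresponding critical surfaces conformally, one pair at a time. We then show that these identifications come from a single ambient map. The obstruction is a vector field that solves a Cauchy–Riemann equation, and a second Dirac system shows that it vanishes. As in [JNS], we work with Cauchy data sets and do not assume that the direct problem is well posed.

To state the main theorem, let $\Sigma_1,\Sigma_2$ be two surfaces as above which share the oriented collar $\Gamma$. They need not be homeomorphic. Let $g_j$ be metrics on $M_j=\Sigma_j\times\mathbb R^m$ such that

$$g_1=g_2\quad\text{on }\Gamma\times\mathbb R^m. \tag{1.2}$$

Let $u_j\in\mathcal S_{g_j}$. We say that *the Cauchy data agree near* $(u_1,u_2)$ if $\mathcal Cu_1=\mathcal Cu_2$ and the following condition holds, also with the indices exchanged: for each neighbourhood $\mathcal U_2\subset\mathcal S_{g_2}$ of $u_2$ there is a neighbourhood $\mathcal U_1\subset\mathcal S_{g_1}$ of $u_1$ with $\mathcal C(\mathcal U_1)\subset\mathcal C(\mathcal U_2)$. When the linearized Dirichlet problems are uniquely solvable, this says that the two Dirichlet-to-Neumann maps agree near the common Dirichlet data.

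**Theorem 1.1.** Assume (1.2) and let $u_j\in\mathcal S_{g_j}$. The Cauchy data agree near $(u_1,u_2)$ if and only if there is a diffeomorphism $\Psi$ between neighbourhoods of the graphs of $u_1$ and $u_2$ which maps the first graph onto the second, is the identity over $\Gamma$, and satisfies

$$\Psi^*g_2=\begin{cases}e^{2\omega}g_1\ \text{ for some smooth }\omega,&(\lambda,\mu)=(0,0),\\ g_1,&(\lambda,\mu)\neq(0,0).\end{cases} \tag{1.3}$$

The theorem determines the metric on an open subset of $M_j$, with no assumption on curvature or stability. To determine it everywhere, we assume that critical surfaces foliate the manifold.

**Corollary 1.2.** Assume (1.2). Suppose that $u_j^y\in\mathcal S_{g_j}$, $y\in\mathbb R^m$, are such that $(x,y)\mapsto(x,u_j^y(x))$ is a diffeomorphism of $M_j$. If the Cauchy data agree near every pair $(u_1^y,u_2^y)$, then (1.3) holds for a diffeomorphism $\Psi:M_1\to M_2$ which is the identity over $\Gamma$.

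One can also take energies as the data. Let $D\subset\mathbb R^2$ be a closed disc, let $Z\subset D^\circ\times\mathbb R^m$ be compact, and let $\lambda\ge0$. Suppose that $g$ is Euclidean outside $Z$ and $C^6$-close to the Euclidean metric. For smooth $f$ close to a constant pair $(y,0)$, there is a unique $u_{g,f}\in\mathcal S_g$ close to $y$ with $(u,\partial_tu)|_{\partial D}=f$; see Section 3. Let $\mathcal W_g(f)$ be the value of (1.1) on its graph.

**Corollary 1.3.** There is $\varepsilon>0$ with the following property. Let $g_1,g_2$ be Euclidean outside $Z$ and within $\varepsilon$ of the Euclidean metric in $C^6$. If $\mathcal W_{g_1}=\mathcal W_{g_2}$ near every $(y,0)$, then (1.3) holds for a diffeomorphism of $D\times\mathbb R^m$ which is the identity near the boundary.

The proof of Theorem 1.1 requires a result on linear systems. Given a Riemannian metric $\gamma$ on $\Sigma$, we call an operator on $\mathbb C^m$-valued functions *admissible* if it has the form

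$$L=\Delta_\gamma^2+P_1\Delta_\gamma+P_2,$$

where $P_k$ denotes a differential operator of order at most $k$ with smooth matrix coefficients. We write $\ker L$ for the space of solutions that are smooth up to the boundary.

**Theorem 1.4.** Let $L_j$ be admissible on $(\Sigma_j,\gamma_j)$, with $L_1=L_2$ on $\Gamma$. Suppose that $\ker L_1$ and $\ker L_2$ have the same restrictions to $\Gamma$. Then there are a conformal diffeomorphism $\kappa:\Sigma_1\to\Sigma_2$ and a smooth map $c:\Sigma_1\to GL_m(\mathbb C)$, both the identity on $\Gamma$, such that
$$\phi_2\circ\kappa=c\,\phi_1$$
whenever $\phi_j\in\ker L_j$ agree on $\Gamma$.

## 2. CGO solutions and the linear problem

This section contains the proof of Theorem 1.4. We regard $(\Sigma,\gamma)$ as a domain in a slightly larger open Riemann surface. By [GN], the latter has a holomorphic immersion $z$ into $\mathbb C$. Hence $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$ are globally defined commuting vector fields, and $\gamma=\rho|dz|^2$ with $\rho>0$. Norms and adjoints refer to $|dz|^2$. We denote by $\mathcal O(\Sigma)$ the algebra of holomorphic functions that are smooth up to the boundary.

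A *Dirac system* will mean a system

$$\mathcal D\begin{pmatrix}U\\W\end{pmatrix}=\begin{pmatrix}\bar\partial+\alpha&Q\\R&\partial+\beta\end{pmatrix}\begin{pmatrix}U\\W\end{pmatrix}=0, \tag{2.1}$$

where $\alpha,\beta,Q,R$ are smooth square matrices of the same size. The next lemma uses the divergence form, and the splitting into a $\bar\partial$-equation and a $\partial$-equation, from Bansal, Krishnan and Pattar [BKP]. We also need the lower order terms containing $\partial^2$ or $\bar\partial^2$, which their uniqueness theorem excludes.

**Lemma 2.1.** An admissible equation $L\phi=0$ is equivalent to a Dirac system with

$$U=(\phi,\bar\partial\phi),\qquad Q=\begin{pmatrix}0&0\\-I&0\end{pmatrix}. \tag{2.2}$$

The vector $W$ is a linear differential expression of order three in $\phi$. The coefficients of the system are determined locally by $L$ and $z$.

*Proof.* Since $\Delta_\gamma=4\rho^{-1}\partial\bar\partial$, no term of $L$ contains $\partial^3$ or $\bar\partial^3$. By the Leibniz rule there are unique matrices $a_{jk}$ with
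$$\frac{\rho^2}{16}L\phi=\sum_{j,k=0}^2\partial^j\big(a_{jk}\bar\partial^k\phi\big),\qquad a_{22}=I.$$
Put $W=(w,w')$, where
$$w=\sum_ka_{2k}\bar\partial^k\phi,\qquad w'=\partial w+\sum_ka_{1k}\bar\partial^k\phi .$$
With $\phi'=\bar\partial\phi$ we have
$$\bar\partial\phi-\phi'=0,\qquad \bar\partial\phi'+a_{21}\phi'+a_{20}\phi-w=0.$$
This is the first row of (2.1). The definition of $w'$ and the equation $\partial w'+\sum_ka_{0k}\bar\partial^k\phi=0$ give the second row, once $\bar\partial^2\phi$ is replaced by $w-a_{21}\phi'-a_{20}\phi$. These steps are reversible. $\square$

**Lemma 2.2.** Let $O\subset\Sigma^\circ$ be open, and let a vector-valued $V\in H^1_{\rm loc}(O)$ satisfy $|\bar\partial V|\le C_0|V|$. For every real harmonic $\psi$ on $O$ and every $\chi\in C_c^\infty(O)$,

$$\|e^{-\psi}\chi V\|_{L^2}\le C\|e^{-\psi}(\bar\partial\chi)V\|_{L^2}, \tag{2.3}$$

where $C$ depends only on $C_0$ and $\sup|z|$. If $O$ is connected and $V$ vanishes on a nonempty open set, then $V=0$.

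*Proof.* Let $\varphi=b|z|^2-\psi$ with $b>0$, and let $P=e^\varphi\bar\partial e^{-\varphi}$. Then $[P^*,P]=2\partial\bar\partial\varphi=2b$. Thus $\|Pv\|^2\ge2b\|v\|^2$ for compactly supported $v\in H^1$. Taking $v=e^\varphi\chi V$ and $\sqrt{2b}=C_0+1$ gives (2.3).

Suppose that $V=0$ near the centre $z_0$ of a coordinate disc contained in $O$. Apply (2.3) on the punctured disc with $\psi=\tau\log|z-z_0|$ and radial cutoffs, and let $\tau\to\infty$. It follows that $V=0$ on the disc. Connectedness gives the last assertion. $\square$

The lemma applies to $V=(U,\overline W)$. Hence Dirac systems and admissible equations have the unique continuation property. The same holds from vanishing Cauchy data on a boundary arc, as one sees by extending the coefficients smoothly and the solution by zero. Adjoints and transposes also have this property. Indeed, those of an admissible operator are admissible, and those of a Dirac system are Dirac systems up to a sign and the order of the blocks.

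**Lemma 2.3.**

1. Let $P$ be a Dirac system or an admissible operator, and let $d$ be its order. Then $PP^*:H^{k+2d}\cap H_0^d\to H^k$ is an isomorphism for all $k\ge0$. In particular, $P^*(PP^*)^{-1}:H^k\to H^{k+d}$ is a right inverse of $P$.
2. If $L$ is admissible, the $2$-jets of an element of $\ker L$ can be prescribed at any two distinct points of $\Sigma$.

*Proof.* The operator $PP^*$ is formally self-adjoint and has positive scalar principal symbol. Its Dirichlet problem is therefore Fredholm of index zero. An element of its kernel lies in $H^d_0$ and is annihilated by $P^*$, so it vanishes by unique continuation. This proves (1).

Let $J$ be this right inverse of $L$. Let $\sigma$ be a distribution of order at most two, supported at the two points, which annihilates $\ker L$. We must show that $\sigma=0$. Define a distribution $w$ on the larger surface by $\langle w,f\rangle=\langle\sigma,J(f|_\Sigma)\rangle$. It is supported in $\Sigma$. Since $f-JLf\in\ker L$, we have $L^tw=\sigma$. By ellipticity and unique continuation, $w$ is supported at the two points. If $w\ne0$, then $L^tw$ has order at least four, which is impossible. Hence $\sigma=0$. $\square$

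We next construct complex geometric optics (CGO) solutions. We need no rate of decay for the remainder, so the phase may have degenerate critical points.

**Proposition 2.4.** Let $L$ be admissible, let $\Phi\in\mathcal O(\Sigma)$ be nonconstant, and let $p\in\Sigma$. There is a smooth $a$ with $a(p)\ne0$ such that, for small $h>0$, $\ker L$ contains a function
$$\phi_h=e^{\Phi/h}(a+r_h),\qquad \|r_h\|_{L^2(\Sigma)}\to0\quad\text{as }h\to0.$$

*Proof.* Holomorphic vector bundles on open Riemann surfaces are trivial [Fo, Theorem 30.4]. Thus there are smooth invertible matrices $F_0,G_0$ on $\Sigma$ with $(\bar\partial+\alpha)F_0=0$ and $(\partial+\beta)G_0=0$. In the system of Lemma 2.1, substitute
$$U=e^{\Phi/h}F_0f,\qquad W=e^{\bar\Phi/h}G_0k.$$
With $e_h=e^{(\Phi-\bar\Phi)/h}$, $Q'=F_0^{-1}QG_0$ and $R'=G_0^{-1}RF_0$, it becomes
$$\bar\partial f=-\bar e_hQ'k,\qquad \partial k=-e_hR'f.$$

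Let $\mathcal G$ be the inverse of $\partial\bar\partial$ with Dirichlet boundary condition. The operators $\bar\partial^{-1}=\partial\mathcal G$ and $\partial^{-1}=\bar\partial\mathcal G$ are right inverses of $\bar\partial$ and $\partial$, and they map $H^l(\Sigma)$ to $H^{l+1}(\Sigma)$ for all $l\ge0$. For a constant vector $f_0$, it suffices to solve
$$(I-S_h)f=f_0,\qquad S_h=\bar\partial^{-1}\bar e_hQ'\partial^{-1}e_hR',$$
and to put $k=-\partial^{-1}(e_hR'f)$.

Since $d\operatorname{Im}\Phi\ne0$ almost everywhere, the Riemann–Lebesgue lemma shows that multiplication by $\bar e_hQ'$ tends to zero in the weak operator topology. Both $\partial^{-1}$ and $\bar\partial^{-1}$ are compact on $L^2$, and $|e_h|=1$. Hence $\|S_h\|_{L^2\to L^2}\to0$. The Neumann series gives a solution with $f\to f_0$ in $L^2$, and the identity $f=f_0+S_hf$ shows that $f$ is smooth on $\Sigma$. Take $a$ to be the first block of $F_0f_0$, and choose $f_0$ so that $a(p)\neq0$. $\square$

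We use the following theorem of Albin, Guillarmou, Tzou and Uhlmann [AGTU, Proposition 0.3], which is proved by the method of stationary phase. We state it in the frame $d\bar z$.

> If the $H^1$ solutions of two Dirac systems $\mathcal D_1,\mathcal D_2$ on the same Riemann surface $\Sigma$ have the same boundary traces, then there are invertible $C^1$ matrices $F,G$, equal to $I$ on $\partial\Sigma$, such that $\mathcal D_2\operatorname{diag}(F,G)=\operatorname{diag}(F,G)\mathcal D_1$.

Written out, the conclusion is

$$\bar\partial F=F\alpha_1-\alpha_2F,\quad \partial G=G\beta_1-\beta_2G,\quad Q_2G=FQ_1,\quad R_2F=GR_1. \tag{2.4}$$

**Lemma 2.5.** Suppose that two Dirac systems on $\Sigma$ coincide on $\Gamma$, and that their smooth solutions have the same restrictions to $\Gamma$. Then (2.4) holds with smooth invertible $F,G$ equal to $I$ on $\Gamma$.

*Proof.* Approximate an $H^1$ solution of $\mathcal D_1$ by smooth functions, and correct these with the right inverse of Lemma 2.3. This gives smooth solutions converging to it in $H^1$. The corresponding solutions of $\mathcal D_2$ converge in $H^1(\Gamma)$. By (2.3) with $\psi=0$ and interior estimates, they converge in $H^1(\Sigma)$. The argument is symmetric, so the $H^1$ solutions have the same traces, and we obtain (2.4).

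The matrices $F,G$ are smooth in the interior by ellipticity. On $\Gamma$, the matrices $F-I$ and $\overline G-I$ satisfy the inequality in Lemma 2.2, and they vanish on $\partial\Sigma$. Hence they vanish on $\Gamma$. $\square$

The next consequence will be needed for the nonlinear problem.

**Lemma 2.6.** Let $L$ be admissible, and let $B$ be a smooth row vector vanishing on $\Gamma$. Suppose that for every $\phi\in\ker L$ there is a smooth function $\eta_\phi$ with
$$\partial\eta_\phi=B\phi,\qquad \eta_\phi|_\Gamma=0.$$
Then $B=0$.

*Proof.* Enlarge the system of Lemma 2.1 by two scalar unknowns $\zeta,\eta$ in two ways. To form $\mathcal D_1$, add the equations $\bar\partial\zeta=0$ and $\partial\eta=0$. To form $\mathcal D_2$, add $\bar\partial\zeta=0$ and $\partial\eta-B\phi=0$. Replacing $\eta$ by $\eta+\eta_\phi$ is a bijection between their smooth solutions which preserves restrictions to $\Gamma$. Thus Lemma 2.5 applies.

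The two systems have the same $\alpha$ and $\beta$ on all of $\Sigma$. Unique continuation in the first two equations of (2.4) gives $F=G=I$. Therefore $R_1=R_2$, which means $B=0$. $\square$

**Proof of Theorem 1.4.** We identify the complex structures by comparing the growth of CGO solutions with a Carleman estimate, as is done for the Schrödinger equation in [CLT].

Let $\Phi\in\mathcal O(\Sigma_1)$ be nonconstant. Let $\psi$ be the harmonic function on $\Sigma_2$ equal to $\operatorname{Re}\Phi$ on the boundary. We claim that $\operatorname{Re}\Phi\le\psi$ on $\Gamma$. Otherwise there are $\varepsilon>0$ and a disc $O$, compactly contained in $\Gamma\setminus\partial\Sigma_2$, on which $\operatorname{Re}\Phi-\psi>3\varepsilon$. Choose $\chi\in C_c^\infty(\Sigma_2^\circ)$ equal to $1$ on $O$, with $\operatorname{supp}d\chi\subset\Gamma$ so close to the boundary that $\operatorname{Re}\Phi-\psi<\varepsilon$ there.

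Take $\phi_h\in\ker L_1$ from Proposition 2.4, with $p\in O$. Interior estimates on sufficiently small discs give
$$\sum_{l\le3}|\nabla^l\phi_h|\le Ce^{(\operatorname{Re}\Phi+\varepsilon)/h}\quad\text{on }\operatorname{supp}d\chi.$$
There is an element of $\ker L_2$ equal to $\phi_h$ on $\Gamma$. Let $V_h=(U,\overline W)$ be associated with it by Lemma 2.1. For small $h$, estimate (2.3) on $\Sigma_2$ gives
$$C^{-1}e^{3\varepsilon/h}\le\|e^{-\psi/h}\phi_h\|_{L^2(O)}\le\|e^{-\psi/h}\chi V_h\|_{L^2}\le Ce^{2\varepsilon/h}.$$
This contradiction proves the claim.

Apply the claim to $\pm\Phi$ and $\pm i\Phi$. We find that $\Phi$ agrees on $\Gamma$ with a complex harmonic function $\tilde\Phi$ on $\Sigma_2$. The antiholomorphic function $\bar\partial\tilde\Phi$ vanishes on $\Gamma$, so $\tilde\Phi\in\mathcal O(\Sigma_2)$. By symmetry, agreement on $\Gamma$ defines an algebra isomorphism $\mathcal I:\mathcal O(\Sigma_2)\to\mathcal O(\Sigma_1)$.

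As in [Be], we now recover the surface from this algebra. Every unital homomorphism $\mathcal O(\Sigma_j)\to\mathbb C$ is evaluation at a point. Otherwise, by compactness, its kernel would contain finitely many $f_i$ without common zero. Put
$$\chi_i=\frac{\bar f_i}{\sum_l|f_l|^2},\qquad k_i=\chi_i+\sum_lf_l\,\bar\partial^{-1}(\chi_i\bar\partial\chi_l-\chi_l\bar\partial\chi_i).$$
Then $k_i\in\mathcal O(\Sigma_j)$ and $\sum f_ik_i=1$, a contradiction.

Holomorphic functions separate points. Hence there is a bijection $\kappa:\Sigma_1\to\Sigma_2$, equal to the identity on $\Gamma$, with $\mathcal If=f\circ\kappa$. It is continuous because these functions generate the topology of the compact space $\Sigma_2$. Taking $f$ to be a holomorphic immersion shows that $\kappa$ is holomorphic. The same applies to its inverse.

Identify the two surfaces by $\kappa$, and use the same $z$ in Lemma 2.1 for both operators. The resulting systems satisfy the hypothesis of Lemma 2.5. If $\phi_1=\phi_2$ on $\Gamma$, then unique continuation gives $U_2=FU_1$. Write $F=(F_{il})_{i,l=0,1}$ in $m\times m$ blocks. By (2.2), the upper left block of $Q_2G=FQ_1$ reads $F_{01}=0$. Thus $c=F_{00}$ is invertible and $\phi_2=c\phi_1$. $\square$

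## 3. Proof of uniqueness of the metric

We begin with the structure of the Euler–Lagrange equation. The Gauss equation gives
$$|\mathring A|^2=\tfrac12|H|^2+2K_g(TS)-2K_S,$$
where $K_S$ is the intrinsic curvature. Interior variations do not change $\int K_S\,dS$. The terms containing $K_g(TS)$ and $\lambda$ are first order Lagrangians. Under a normal variation $\nu$, the normal derivative of $H$ is $\Delta^\perp\nu$ plus terms of order zero in $\nu$. Hence the equation has the form
$$\Delta^\perp H+\mathcal R=0,$$
where the normal vector $\mathcal R$ is a smooth function of the $2$-jet of $S$.

Along the graph of $u$, the form $\theta=dy-du$ annihilates tangent vectors and identifies each normal space with $\mathbb R^m$. We put $E_g(u)=\theta(\Delta^\perp H+\mathcal R)$, denote the induced metric by $\gamma$, and write $j^ku$ for the $k$-jet of $u$.

**Lemma 3.1.** The linearization of $E_g$ at $u\in\mathcal S_g$ is admissible for $\gamma$. Two solutions of $E_g=0$ on a connected relatively open subset of $\Sigma$ coincide if their Cauchy data agree on a boundary arc in that subset.

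*Proof.* In local coordinates,

$$\mathsf h:=\theta(H)=\gamma^{ij}(j^1u)\,\partial_i\partial_ju+b(j^1u). \tag{3.1}$$

In the trivialization $\theta$, the normal connection is $\partial_j+\Omega_j$, where
$$\Omega_j=\Omega^k(j^1u)[\partial_j\partial_ku]+\Omega^0_j(j^1u)$$
and the bracket denotes linear dependence. This follows by differentiating the normal frame, which depends only on $j^1u$.

The Christoffel symbols of $\gamma$ depend on $j^2u$. Thus third derivatives of $u$ enter the coefficients of $\Delta^\perp$ only through $\gamma^{ij}\partial_i\Omega_j$, in the combination $\gamma^{ij}\partial_i\partial_j\partial_ku$. By (3.1), this combination equals $\partial_k\mathsf h$ plus a function of $j^2u$. Consequently

$$E_g(u)=\gamma^{ij}(j^1u)\,\partial_i\partial_j\mathsf h+b^k(j^2u)\,\partial_k\mathsf h+b^0(j^2u). \tag{3.2}$$

Linearizing (3.1) in the direction $\phi$ gives $\dot{\mathsf h}=(\Delta_\gamma+P_1)\phi$. Linearizing (3.2) then gives $(\Delta_\gamma+P_1')\dot{\mathsf h}+P_2\phi$. This is admissible because $[\Delta_\gamma,P_1]$ has order at most two.

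Let $u,u'$ be two solutions. Near a point where their $2$-jets agree, subtract the equations (3.1)–(3.2) and use the integral form of the mean value theorem. The same computation shows that $u-u'$ solves an admissible equation there. By unique continuation, the set of points near which $u=u'$ is nonempty and closed. It is also open. $\square$

By a *family* we mean solutions $u(s)\in\mathcal S_g$, defined for $s$ near $0$ in some $\mathbb R^N$ and jointly smooth in $(s,x)$. For $v\in\mathbb R^N$, the derivative in $s$ along $v$ is denoted by $\partial_v$. We call a pair $(u_1,u_2)$ *matched* if the Cauchy data agree near it. By Lemma 3.1 and (1.2), a matched pair satisfies $u_1=u_2$ on $\Gamma$.

**Lemma 3.2.**

1. Let $u\in\mathcal S_g$, let $L$ be the linearization at $u$, and let $\phi_1,\dots,\phi_N\in\ker L$ be real. There is a family with $u(0)=u$ and $\partial_{s_i}u(0)=\phi_i$.
2. Let $(u_1,u_2)$ be matched, and let $u_1(s)$ be a family through $u_1$. There is a family $u_2(s)$ through $u_2$ such that $(u_1(s),u_2(s))$ is matched for all small $s$.

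*Proof.* (1) Near $u$, the map $E_g:H^6\to H^2$ is smooth. Consider the equation
$$E_g\Big(u+\sum s_i\phi_i+L^*w\Big)=0,\qquad w\in H^{10}\cap H_0^4.$$
Its derivative in $w$ at $(s,w)=(0,0)$ is the isomorphism $LL^*$ of Lemma 2.3. The implicit function theorem gives $w(s)$ with $w(0)=0$ and $\partial_sw(0)=0$. For small $s$, the equation is a strongly elliptic Dirichlet problem for $w\in C^{8,1/2}$. Schauder estimates, applied to it and to its $s$-derivatives, give joint smoothness up to the boundary.

(2) Consider the smooth map
$$\Theta=(E_{g_2},\mathcal C):H^6(\Sigma_2)\to H^2(\Sigma_2)\times\prod_{l=0}^3H^{11/2-l}(\partial\Sigma_2),$$
defined near $u_2$. Its differential at $u_2$ is injective by unique continuation. It has closed range by the elliptic estimate for the Dirichlet problem. Let $\Pi$ be a bounded left inverse of this differential. Then $\Pi\Theta$ is a local diffeomorphism.

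By hypothesis, every $u\in\mathcal S_{g_1}$ close to $u_1$ has the same Cauchy data as some $\mathcal Tu\in\mathcal S_{g_2}$ close to $u_2$. Therefore
$$\mathcal Tu=(\Pi\Theta)^{-1}\Pi(0,\mathcal Cu),$$
and the right side is a smooth function of $u$ in the $H^6$ norms. By Lemma 3.1, $\mathcal Tu$ is unique and equals $u$ on $\Gamma$. Interior Schauder estimates now show that $\mathcal T$ is continuous in the $C^\infty$ topologies and takes families to families.

The same construction with the indices exchanged gives a local inverse of $\mathcal T$. Hence $\mathcal T$ is a homeomorphism between neighbourhoods of $u_1$ and $u_2$ which preserves Cauchy data. We take $u_2(s)=\mathcal Tu_1(s)$. $\square$

Differentiating these families shows that the linearizations at any matched pair satisfy the hypotheses of Theorem 1.4. The resulting matrix $c$ is real. Indeed, real solutions correspond to real solutions, and their values span $\mathbb R^m$ at every point by Lemma 2.3.

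Call a family $u_1(s)$ *rich* if the functions $\phi_v=\partial_vu_1(0)$ have the following properties.

- **(R1)** The map $v\mapsto j^2\phi_v(x)$ is onto for every $x\in\Sigma_1$.
- **(R2)** The map $v\mapsto(\phi_v(x),\phi_v(x'))$ is onto whenever $x\ne x'$.

By Lemma 2.3 and compactness, finitely many solutions suffice for (R1). By Taylor's formula, (R1) implies (R2) in a neighbourhood of the diagonal. Finitely many further solutions give (R2) on the compact set of remaining pairs. Thus, by Lemma 3.2, every real solution of the linearized equation occurs as $\phi_v$ in some rich family. The same reasoning shows that a rich family remains rich when it is recentred at any small $s$.

Let $(u_1,u_2)$ be matched, let $u_1(s)$ be a rich family through $u_1$, and let $u_2(s)$ be as in Lemma 3.2. Theorem 1.4 gives $\kappa_s$ and $c_s$ for each small $s$, and

$$(\partial_vu_2(s))\circ\kappa_s=c_s\,\partial_vu_1(s). \tag{3.3}$$

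We parametrize both families of surfaces by $\Sigma_1$:
$$X(s,x)=\big(x,u_1(s,x)\big),\qquad Y(s,x)=\big(\kappa_s(x),u_2(s,\kappa_s(x))\big).$$
Write $X_s=X(s,\cdot)$ and $Y_s=Y(s,\cdot)$. Since $\kappa_s$ is conformal,

$$X_s^*g_1\ \text{ and }\ Y_s^*g_2\ \text{ are conformal for every small }s. \tag{3.4}$$

**Proposition 3.3.** The map $Y$ is smooth. For small $s$ and every $x$, there is a linear isomorphism $\Lambda:T_{X(s,x)}M_1\to T_{Y(s,x)}M_2$ such that $dY=\Lambda\,dX$ at $(s,x)$.

*Proof.* For smoothness we use a projective version of the Poisson embedding of [LLS]. Put
$$\iota_j(s,x)=\{v\in\mathbb R^N:\partial_vu_j(s,x)=0\}.$$
By (R1) and (3.3), these subspaces have codimension $m$. Hence $\iota_1,\iota_2$ are smooth maps into a Grassmannian.

The map $\iota_1(s,\cdot)$ is injective by (R2). It is an immersion because, for each tangent vector $\xi\neq0$ at $x$, (R1) provides $v$ such that $\partial_vu_1(s)$ vanishes at $x$ and has nonzero derivative along $\xi$. By (3.3),
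$$\iota_2(s,\kappa_s(x))=\iota_1(s,x).$$
Thus the two maps $(s,x)\mapsto(s,\iota_j(s,x))$ are smooth embeddings with the same image. It follows that $\kappa_s(x)$, and hence $Y$, is jointly smooth.

By recentring, it suffices to prove the second assertion at $s=0$. Fix $v$, put $\phi=\phi_v$, and split the two variation fields into tangential and normal parts:
$$\partial_vX=dX_0(\xi_1)+\nu_1,\qquad \partial_vY=dY_0(\xi_2)+\nu_2 .$$
Here $\xi_1,\xi_2$ are real vector fields on $\Sigma_1$. Applying $\theta_j=dy-du_j$ and using (3.3), we get

$$\theta_1(\nu_1)=\phi,\qquad\theta_2(\nu_2)=c_0\phi. \tag{3.5}$$

Let $\gamma_j=\rho_j|dz|^2$ be the metrics in (3.4) at $s=0$, and let $A_1,A_2$ be the second fundamental forms of $X_0,Y_0$. The derivatives of the metrics along $v$ are
$$\dot\gamma_j=\mathcal L_{\xi_j}\gamma_j-2g_j(A_j,\nu_j).$$
Evaluating on $(\partial,\partial)$ gives
$$\rho_j^{-1}\dot\gamma_j(\partial,\partial)=\partial\big(d\bar z(\xi_j)\big)-2\rho_j^{-1}g_j\big(A_j(\partial,\partial),\nu_j\big).$$
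Since $\gamma_j(\partial,\partial)=0$, differentiating (3.4) shows that the left side is the same for $j=1,2$. Therefore $\eta=d\bar z(\xi_2-\xi_1)$ satisfies

$$\partial\eta=2\rho_2^{-1}g_2\big(A_2(\partial,\partial),\nu_2\big)-2\rho_1^{-1}g_1\big(A_1(\partial,\partial),\nu_1\big)=:B\phi. \tag{3.6}$$

By (3.5), $B$ is a smooth row vector. It depends only on the matched pair, and not on $v$ or on the rich family. On $\Gamma$ we have $X=Y$, so $B$ and $\eta$ vanish there.

Every real solution $\phi$ of the linearized equation arises from some rich family. By complex linearity, the hypothesis of Lemma 2.6 holds, and so $B=0$. By (3.6), $\eta$ is antiholomorphic. It vanishes on $\Gamma$, hence everywhere, and $\xi_1=\xi_2$.

Define $\Lambda$ on the tangent plane by $\Lambda\,dX_0=dY_0$. Let it map the normal space onto the normal space by $\theta_2\Lambda=c_0\theta_1$. This is an isomorphism. By (3.5) and the equality $\xi_1=\xi_2$, it satisfies $\Lambda\,\partial_vX=\partial_vY$ for every $v$. $\square$

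**Proof of Theorem 1.1.** Suppose first that $\Psi$ exists. The density $|\mathring A|^2dS$ is conformally invariant, so $\Psi$ preserves (1.1). It therefore takes critical graphs near the first graph to critical graphs near the second, continuously and without changing them over $\Gamma$. The same holds for $\Psi^{-1}$, so the Cauchy data agree.

Conversely, let $(u_1,u_2)$ be matched. The translations $(x,y)\mapsto(x,y-u_j(x))$ agree over $\Gamma$, so we may assume $u_1=0$ and $u_2=0$. Fix a rich family, and let $\pi_x$ be the orthogonal projection of $\mathbb R^N$ onto $\iota_1(0,x)$. By the inverse function theorem and compactness, for small $r>0$ the map
$$(s,x)\mapsto(x,u_1(s,x),\pi_xs)$$
is a diffeomorphism from a neighbourhood of $\{0\}\times\Sigma_1$ onto
$$\{(x,y,k):\ |y|<r,\ k\in\iota_1(0,x),\ |k|<r\}.$$
On this neighbourhood, $X$ is a submersion onto $\Sigma_1\times\{|y|<r\}$ with connected fibres.

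By Proposition 3.3, $Y$ is constant on these fibres. Hence $Y=\Psi\circ X$ for a smooth map $\Psi$, and $d\Psi=\Lambda$ is invertible. The map $\Psi$ is the identity over $\Gamma$, and $\Psi(x,0)=(\kappa_0(x),0)$. After decreasing $r$, it is a diffeomorphism onto a neighbourhood of $\Sigma_2\times\{0\}$.

We next show that $\Psi$ is conformal. Fix a point $p$ of its domain. By (R1), the $2$-jets at $p$ of the surfaces $X_s$ through $p$ fill an open set. In particular, their tangent planes fill an open set $\mathcal P$. By (3.4), $\Psi^*g_2$ is a positive multiple of $g_1$ on each plane in $\mathcal P$.

Let $e_1,e_2$ span one such plane, and let $e^{2\omega(p)}$ be the multiple on it. For $e$ near $e_2$, the plane spanned by $e_1,e$ lies in $\mathcal P$. It has the same multiple because it contains $e_1$. Thus the quadratic form $\Psi^*g_2-e^{2\omega(p)}g_1$ vanishes on an open set of vectors, and so it is zero. This gives $\Psi^*g_2=e^{2\omega}g_1$, where $\omega$ is smooth and vanishes over $\Gamma$.

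It remains to show that $\omega=0$ when $(\lambda,\mu)\ne(0,0)$. The formula for the conformal change of sectional curvature gives
$$\mathcal F_{e^{2\omega}g_1}(S)-\mathcal F_{g_1}(S)=\int_S\operatorname{tr}_{TS}T\,dS,$$
where all operations refer to $g_1$ and

$$T=-\mu\Big(\nabla^2\omega-d\omega\otimes d\omega+\tfrac12|d\omega|^2g_1\Big)+\tfrac\lambda2\big(e^{2\omega}-1\big)g_1. \tag{3.7}$$

Each $X_s$ is critical for both functionals, and hence for their difference.

Fix an interior point $p$ and a plane in $\mathcal P$ with orthonormal basis $e_1,e_2$. Choose coordinates whose coordinate vectors at $p$ are $e_1,e_2$ and a basis of the normal space. For graphs in these coordinates, the difference has a first order Lagrangian $\ell$. Its Euler–Lagrange equation at $p$ is affine in the second derivatives. It holds for an open set of second derivatives with the given $1$-jet, so its principal symbol vanishes at that $1$-jet. Equivalently, the second derivative of $\ell$ along every rank one change of slope is zero.

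Let $\nu$ be a normal vector and put $q=g_1(\nu,\nu)$. At the graph with tangent vectors $e_1+\tau\nu$ and $e_2$, the Lagrangian equals
$$\ell(\tau)=\sqrt{1+q\tau^2}\left(T(e_2,e_2)+\frac{T(e_1+\tau\nu,e_1+\tau\nu)}{1+q\tau^2}\right).$$
Therefore
$$0=\ell''(0)=q\big(T(e_2,e_2)-T(e_1,e_1)\big)+2T(\nu,\nu).$$
Exchanging $e_1$ and $e_2$ and adding gives $T(\nu,\nu)=0$. The vectors normal to planes in $\mathcal P$ form a set with nonempty interior, as one sees by applying dilations and isometries close to the identity to a non-null normal vector. Hence $T=0$.

If $\mu=0$ and $\lambda\ne0$, then (3.7) gives $\omega=0$. If $\mu\ne0$, the equation $T=0$ restricts along every curve to a smooth first order system of ordinary differential equations for $(\omega,d\omega)$, which has zero as a solution. Since $\omega=0$ over $\Gamma$, it vanishes on the connected domain of $\Psi$. This proves (1.3). $\square$

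**Proof of Corollary 1.2.** For each $y$, Theorem 1.1 gives a map $\Psi_y$. Restrict it to the union of the graphs of $u_1^{y'}$ with $y'$ in a small ball about $y$. It takes each of these graphs to a critical graph with the same Cauchy data. By Lemma 3.1, this is the graph of $u_2^{y'}$.

A conformal diffeomorphism between two connected surfaces is determined by its restriction to $\Gamma$. Hence the maps $\Psi_y$ agree on overlaps. They define a local diffeomorphism $\Psi$ satisfying (1.3), which maps each leaf bijectively onto the corresponding leaf. Thus $\Psi$ is a diffeomorphism. $\square$

**Proof of Corollary 1.3.** At the Euclidean metric and a constant function, the linearization of $E_g$ is $\Delta^2-\lambda\Delta$. Its Dirichlet problem is uniquely solvable because $\lambda\ge0$. The map $(g,u)\mapsto E_g(u)$ is $C^1$ from $C^6\times C^{4,1/2}$ to $C^{0,1/2}$. The implicit function theorem therefore gives $u_{g,f}$. It applies uniformly in $y$, since $g$ is Euclidean for large $|y|$. By Schauder estimates, $u_{g,f}$ is smooth and depends continuously on $f$ in the $C^\infty$ topology.

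Put $u_j^y=u_{g_j,(y,0)}$. This depends smoothly on $y$ and equals $y$ for large $|y|$. If $\varepsilon$ is small, then $\|\partial_yu_j^y-I\|<\frac12$ everywhere. Hence $(x,y)\mapsto(x,u_j^y(x))$ is a diffeomorphism. Choose $\Gamma$ so that $\Gamma\times\mathbb R^m$ does not meet $Z$. By Corollary 1.2, it is enough to show that $\mathcal W_g$ determines $\mathcal Cu_{g,f}$.

Use coordinates $(\vartheta,t)$ on $\Gamma$. The Lagrangian $\ell(j^2u)$ of (1.1) is known there and is quadratic in the second derivatives. The first variation at the critical point $u=u_{g,f}$ gives
$$d\mathcal W_g(f)(\dot f_0,\dot f_1)=-\int_{\partial D}\big(p_0\cdot\dot f_0+p_1\cdot\dot f_1\big)\,d\vartheta,$$
where
$$p_1=\frac{\partial\ell}{\partial u_{tt}},\qquad p_0=\frac{\partial\ell}{\partial u_t}-\partial_\vartheta\frac{\partial\ell}{\partial u_{\vartheta t}}-\partial_tp_1.$$
Thus $p_0$ and $p_1$ are known on $\partial D$.

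The part of $|\mathring A|^2$ that is quadratic in $A_{tt}$ is $\frac12(\gamma^{tt})^2|A_{tt}|^2$. Hence $a=\partial p_1/\partial u_{tt}$ is a positive definite matrix depending only on $j^1u$. Apart from $a\,u_{tt}$, the expression for $p_1$ on $\partial D$ is determined by $f$. Therefore $p_1$ determines $u_{tt}$.

Finally, $p_0+a\,u_{ttt}$ involves only $u,u_t,u_{tt}$ and their tangential derivatives. So $p_0$ determines $u_{ttt}$, and $\mathcal Cu_{g,f}$ is known. $\square$

## References

[ABN] S. Alexakis, T. Balehowsky and A. Nachman, *Determining a Riemannian metric from minimal areas*, Adv. Math. 366 (2020), 107025.

[AGTU] P. Albin, C. Guillarmou, L. Tzou and G. Uhlmann, *Inverse boundary problems for systems in two dimensions*, Ann. Henri Poincaré 14 (2013), 1551–1571. Numbering as in arXiv:1105.4565.

[ALLS] S. Alvarez, T. Lefeuvre, B. Lowe and G. A. Smith, *Foliated Plateau problems, surface Radon transforms, and boundary area rigidity in dimension three*, arXiv:2609.29470.

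[Be] M. I. Belishev, *The Calderon problem for two-dimensional manifolds by the BC-method*, SIAM J. Math. Anal. 35 (2003), 172–182.

[BKP] R. Bansal, V. P. Krishnan and R. R. Pattar, *Determination of lower order perturbations of a polyharmonic operator in two dimensions*, arXiv preprint, 2023.

[Bu] A. L. Bukhgeim, *Recovering a potential from Cauchy data in the two-dimensional case*, J. Inverse Ill-Posed Probl. 16 (2008), 19–33.

[Ch] C.-K. K. Chien, *On evolution of mean curvature and minimal areas in general codimension for inverse problems*, arXiv:2611.11837.

[CLLT] C. I. Cârstea, M. Lassas, T. Liimatainen and L. Tzou, *Recovering a Riemannian manifold from minimal surface areas*, arXiv:2610.13405.

[CLT] C. I. Cârstea, T. Liimatainen and L. Tzou, *The Calderón problem on Riemannian surfaces and of minimal surfaces*, arXiv:2406.16944.

[DPR] F. Da Lio, F. Palmurella and T. Rivière, *A resolution of the Poisson problem for elastic plates*, arXiv:1807.09373.

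[Fo] O. Forster, *Lectures on Riemann Surfaces*, Graduate Texts in Mathematics 81, Springer, 1981.

[GN] R. C. Gunning and R. Narasimhan, *Immersion of open Riemann surfaces*, Math. Ann. 174 (1967), 103–108.

[GSUZ] H. Grebnev, P. Stefanov, G. Uhlmann and H. Zhou, *The linearized minimal surfaces problem*, arXiv:2606.24682.

[GT] C. Guillarmou and L. Tzou, *Identification of a connection from Cauchy data on a Riemann surface with boundary*, Geom. Funct. Anal. 21 (2011), 393–418.

[JNS] D. Johansson, J. Nurminen and M. Salo, *Inverse problems for semilinear elliptic PDE with a general nonlinearity $a(x,u)$*, arXiv preprint, 2023.

[LLS] M. Lassas, T. Liimatainen and M. Salo, *The Poisson embedding approach to the Calderón problem*, Math. Ann. 377 (2020), 19–67.

[LMS] T. Lamm, J. Metzger and F. Schulze, *Foliations of asymptotically flat manifolds by surfaces of Willmore type*, Math. Ann. 350 (2011), 1–78.

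[Pe] A. Peñuela Diaz, *Area-constrained Willmore surfaces in Lorentzian manifolds: curvature inequalities and the Hawking quasi-local energy*, arXiv:2609.09416.

[Sch] R. Schätzle, *The Willmore boundary problem*, Calc. Var. Partial Differential Equations 37 (2010), 275–302.
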